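\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\val}{\mathit{val}}
\newcommand{\br}{\mathit{br}}
\newcommand{\num}{\mathit{num}}
\newcommand{\ct}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Detecting and counting definable regularities on grammar-compressed strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give one algorithm that detects and counts a whole class of regularities in a string given as a straight-line program (SLP).
A regularity is specified by a query about $k$ unknown substrings: a Boolean combination of concatenation equations with reversal, position comparisons, regular constraints and primitivity tests.
For an SLP of size $n$ and a query of size $m$, the algorithm counts the matches and finds a longest one in $(n+m)^{O(k)}$ time.
In particular, patterns with a fixed number of variables can be matched in compressed strings in polynomial time.
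We also determine the cost of quantifiers.
Fixed sentences with $t+1$ alternating quantifier blocks, the first existential, can be decided in $\Sigma^p_t$, and for $t\geq1$ some of them are complete for this class.
\end{abstract}

\section{Introduction}

Squares, runs, palindromes and borders are all described by saying that certain substrings of a text are equal, or are reversals of each other.
So are the instances of a pattern with variables~\cite{Angluin,ManeaSchmid} and the string-equality queries of information extraction~\cite{Fagin,FC}.
In a plain text of length $N$, any such regularity with $k$ unknown substrings can be found by trying all $N^{O(k)}$ possibilities.

We ask whether $N$ can be replaced by $n$ when the text $s$ is given as a straight-line program (SLP) of size $n$.
Since $N$ may be exponential in $n$, even one unknown position has too many values to try.
All our algorithms are deterministic, and our bounds hold on any standard machine model.

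Polynomial-time algorithms have so far been designed for one regularity at a time.
Lifshits~\cite{Lifshits} treated periods and covers, Matsubara et al.~\cite{Matsubara} palindromes and longest common substrings, and Bannai et al.~\cite{Bannai} square-freeness.
I et al.~\cite{I13} computed all runs in $O(n^3h)$ time and all palindromes with a gap of length $g$ in $O(n^3h+gnh\log N)$ time, where $h$ is the height of the SLP.
Faster primitives for such problems were found later~\cite{I17}.
General theorems are known for regular queries~\cite{SchmidSchweikardt,Lohrey26}, which cannot compare substrings.
For patterns with variables, Schmidt-Schau{\ss}~\cite{SchmidtSchauss} treated variables that stand for single letters.
Gasc\'on et al.~\cite{Gascon} treated a fixed number of context variables in terms given as dags, a representation that does not compress strings.
To our knowledge, it was not known whether every fixed pattern can be detected in an SLP in polynomial time.

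We prove the following.
\begin{enumerate}
\item \label{res:count}
For a quantifier-free query of size $m$ with $k$ variables (Section~\ref{sec:queries}), $(n+m)^{O(k)}$ time suffices to count the matches, to find a match that maximizes a linear function of its positions, and to find the $i$-th match.
\item \label{res:hard}
Exactly one block of quantifiers is free, and each further block climbs one level of the polynomial hierarchy.
Allowing a test for equal length makes detection NP-hard already with one block.
\end{enumerate}

Result~\ref{res:count} applies to squares, runs, palindromes, periods, longest common substrings and patterns with $k$ variables.
It also gives the numbers of distinct squares and distinct palindromes, and it evaluates every fixed core spanner (Section~\ref{sec:discussions}).
The query is part of the input, and each variable may occur in it any number of times.
Under the Exponential Time Hypothesis, the exponent cannot be lowered to $o(k)$.

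We build on locally consistent parsing~\cite{Mehlhorn} and recompression~\cite{Jez}.
Recompression has been combined with an involution before~\cite{DJP}; we use a single parsing rule that commutes with reversal.
The main new tool is the \emph{signature} of Section~\ref{sec:signatures}.
At each level of the parsing, it records all that the higher levels need to know about the exact positions of the unknown substrings.
A signature has up to $\Theta(m)$ components, but they are determined by which polynomials in a family with $O(k)$ unknowns vanish.
Hence only $(n+m)^{O(k)}$ signatures occur.

\section{Preliminaries}

\subsection{Strings}

Let $s\in\Sigma^N$, with positions numbered from $0$.
A \emph{span} is a pair $x=(p,q)$ of integers $p\leq q$, called its \emph{endpoints}.
It is a span of $s$ if $0\leq p\leq q\leq N$.
Its \emph{content} is $\ct{x}=s[p]\cdots s[q-1]$.
We write $w^R$ for the reversal of $w$, and $w^{\Z}$ for the two-way infinite word $\cdots www\cdots$.
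A word is a \emph{proper power} if it equals $u^e$ with $u\neq\varepsilon$ and an integer $e\geq2$.
This property is invariant under cyclic rotation.

A \emph{stretch} of a word is a maximal substring of length at least $4$ with period $2$.
Distinct stretches overlap in at most one letter.
Hence lengthening a stretch by one period leaves the other stretches unchanged and creates no new one.
The \emph{skeleton} of a word is obtained by shortening every stretch, by whole periods, to $4$ or $5$ letters.
A word is determined by its skeleton and the lengths of its stretches.
We call this description, with the lengths in binary, its \emph{compact form}.

\subsection{Straight-line programs}

An SLP of size $n$ is a list of productions $X_i\to a$ with $a\in\Sigma$, or $X_i\to X_\ell X_r$ with $\ell,r<i$, for $1\leq i\leq n$.
It represents the string $s$ derived from $X_n$, so $\log N=O(n)$.
We assume that every $X_i$ is used in the derivation.

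\begin{lemma}[see \cite{Lifshits,LohreySurvey}]\label{lem:slp}
For strings given as SLPs, SLPs for their substrings, reversals, concatenations and powers can be built in polynomial time.
Testing equality, and finding an occurrence of one string in another, also take polynomial time.
\end{lemma}

\subsection{Queries}\label{sec:queries}

A query has \emph{variables} $x_1,\dots,x_k$, which range over spans of $s$.
It may also mention any number of \emph{fixed} spans of $s$.
A \emph{term} is $y$ or $y^R$, where $y$ is a variable or a fixed span, and we put $\ct{y^R}=\ct{y}^R$.
A \emph{query} is a Boolean combination of the following atoms.
\begin{description}
\item[(Q1)] $e\leq e'$, where $e$ and $e'$ are endpoints of variables or fixed spans.
\item[(Q2)] $\ct{x}=\ct{y_1}\cdots\ct{y_t}$, where $x$ is a variable or a fixed span and the $y_i$ are terms.
\item[(Q3)] $\mu(\ct{x_i})=g$, where $g\in M$.
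\item[(Q4)] $\ct{x_i}$ is a proper power.
\end{description}
Here $M$ is a finite monoid given by its table, and $\mu:\Sigma^*\to M$ is a morphism.
Any fixed collection of regular constraints can be written with (Q3).
Letters, and even strings given as SLPs, may be used on the right of (Q2): we replace each by one of its occurrences in $s$, and the atom is false if there is none.
Apart from reversal, (Q2) is the atom of the logic FC~\cite{FC}.

The \emph{size} $m\geq k$ of a query is $|M|$ plus its number of symbols, with a fixed span counted as one symbol.
A \emph{match} is a $k$-tuple of spans of $s$ that satisfies the query.
An \emph{objective} is a linear function of the $2k$ endpoints whose coefficients are integers of $O(n+m)$ bits.

For example, $\ct{x}=\ct{x^R}$ defines palindromes, and $\ct{x}=\ct{y}\ct{z}\ct{y}\ct{z}\ct{y}$ defines the instances of the pattern $yzyzy$.
A run is described by two equal spans that overlap or touch, a root that is not a proper power, and a mismatch or an end of $s$ on either side.

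\section{Finding and counting matches}

Fix a query $\varphi$ and an objective.
Let $\$$ be a new letter with $\mu(\$)=1$, and let $T=(s\$)^{\Z}$, with one copy of $s$ starting at position $0$.
From now on variables range over all spans of $T$, and we add to $\varphi$ the conditions that every endpoint lies in $[0,N]$.
This leaves the matches unchanged and avoids special cases at the ends of $s$.

We parse $T$ into longer and longer blocks.
At each level, a position is described by the block that contains it and by an offset in that block.
Working upwards, we merge choices of offsets that no choice of blocks can tell apart.

\subsection{A parsing that commutes with reversal}

The letters of level $0$ are those of $\Sigma\cup\{\$\}$, and each is its own reversal.
A letter of level $j+1$ is a nonempty finite word of letters of level $j$.
To reverse a word of any level, reverse each letter and the order of the letters.
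We write $\val(z)$ for the string of level $0$ obtained by fully expanding $z$.

The gap between adjacent letters $a,b$ has the \emph{label} $\{ab,(ab)^R\}$.
Fix any linear order on the labels of each level.
A gap is \emph{kept} if its label is at most the labels of both neighboring gaps, and is strictly smaller than at least one of them.

For a periodic two-way infinite word $W$ of level $0$, put $W_0=W$.
Obtain $W_{j+1}$ by cutting $W_j$ at its kept gaps and regarding each resulting \emph{block} as a letter.
A position of $W$ where a letter of $W_j$ starts is a \emph{$j$-boundary}.
If no gap of $W_j$ is kept, then $W$ has no boundaries of higher level.

This parsing commutes with shifts and with reversal.
Whether a gap is kept depends only on the two letters on each side of it.
Adjacent kept gaps have equal labels, so at most two of any three consecutive gaps are kept.

The $j$-boundaries \emph{of an occurrence} $(p,q)$ of a string are those in the closed interval $[p,q]$.
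We call them \emph{inner}, except for the first four and the last four.

\begin{lemma}\label{lem:consistent}
Consider occurrences of the same string in periodic words $W$ and $W'$.
The inner $j$-boundaries of the first occurrence, and the letters of $W_j$ between them, appear at the same offsets in the second.
The numbers of $j$-boundaries of the two occurrences differ by at most $8$.
\end{lemma}
\begin{proof}
We show by induction that each of the two lists of boundaries consists of at most four elements, a common middle list, and at most four more elements, and that the letters between middle elements agree.
For $j=0$, everything is in the middle.

For the induction step, move the first two and the last two middle elements, as far as they exist, to the side lists.
Each remaining middle gap has the same two letters on each side in both words, so it is kept in both or in neither.
The kept ones form the new middle list, and the blocks between them agree.
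Each side list now consists of at most six consecutive gaps, of which at most four are kept.
\qed
\end{proof}

\begin{lemma}\label{lem:unique}
Let $a,b$ be letters of level $j$.
If $azb$ and $az'b$ occur in $T_j$ and $\val(z)=\val(z')$, then $z=z'$.
\end{lemma}
\begin{proof}
Suppose that $z$ and $z'$ have the same expansion to level $i<j$, as they do for $i=0$.
The letters of level $i$ just before and just after this expansion are determined by $a$ and $b$.
So the same interior gaps are kept in both occurrences.
The gaps at the two ends are kept as well.
Hence the expansions to level $i+1$ agree.
\qed
\end{proof}

The parsing of $T$ can be computed in the manner of recompression.
The proof of the next lemma is in Appendix~B.

\begin{lemma}\label{lem:parse}
There is a level $J=O(\log N)$ at which $T$ has one or two boundaries in every $N+1$ consecutive positions.
In polynomial time we can compute, for all $j\leq J$, a grammar of polynomial size for one period of $T_j$.
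We can also compute each letter of $T_j$, for $j\geq1$, as a word of level $j-1$ in compact form of polynomial size.
\end{lemma}

In particular, $T_j$ has $(n+\ell)^{O(1)}$ distinct substrings of length at most $\ell$, and we can list them with one occurrence each.
By descending from level $J$, we can find the letter of $T_j$ that contains a given position.

\subsection{Basic algorithm}\label{sec:basic}

Fix a level $j$ and a span $x=(p,q)$.
The \emph{hull} $H_x$ is the substring of $T_j$ from the letter containing $p$ to the letter containing $q$.
The \emph{padded hull} has one more letter of $T_j$ on each side.
We call $x$ \emph{short} if its padded hull has at most $100$ letters, and \emph{long} otherwise.
We describe $x$ by the following data.
\begin{itemize}
\item Its \emph{placement} is the interval of $T_j$ occupied by the padded hull.
\item Its \emph{type} is the padded hull, as a word, if $x$ is short.
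If $x$ is long, it is the pair formed by the first $50$ and the last $50$ letters of the padded hull.
\item Its \emph{frame} is its type together with the offsets of $p$ and $q$ in the first and the last letter of $H_x$.
Offsets are measured in positions of $T$.
\end{itemize}
Spans correspond bijectively to pairs of a placement and a frame of the same type.
By Lemma~\ref{lem:parse} there are only $n^{O(1)}$ types.
The set $F_j$ of all frames is finite, but may be exponentially large.

The \emph{step} of $x$ from level $j$ to level $j+1$ consists of its type at level $j+1$ and two indices.
For each endpoint, the index says which letter of level $j$, within the block containing that endpoint, contains it.
The step determines the type at level $j$.
This is clear if $x$ is short at level $j+1$.
Otherwise $x$ is long at both levels, and its type at level $j$ can be read from the expansion of its type at level $j+1$.

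We call a step \emph{compatible} with a frame of $F_j$ if it determines the type of that frame.
Then $F_{j+1}$ is in bijection with the compatible pairs $(\sigma,f)$ of a step and a frame $f\in F_j$.
Moreover, a placement at level $j+1$ and a step determine the placement at level $j$.
We use all these notions componentwise for $k$-tuples.

Call $f,g\in F_j^k$ \emph{equivalent} if they have the same types and, for every tuple of placements of these types, give the same truth value to $\varphi$.
The \emph{score} of $f$ is the objective evaluated on its offsets.
The objective of a tuple of spans is its score plus a number that depends only on its placements.

A \emph{summary of level $j$} is a list of members of $F_j^k$ with positive integer weights, such that for every equivalence class $K$:
\begin{itemize}
\item the weights of the listed members of $K$ add up to $|K|$, and
\item some listed member of $K$ has the largest score in $K$.
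\end{itemize}
At level $0$ all offsets are zero, so the $n^{O(k)}$ tuples of types, each with weight $1$, form a summary.
We move up by two operations.
\begin{description}
\item[Extend:] Replace each entry $f$ by all compatible $(\sigma,f)$, each with the weight of $f$.
\item[Merge:] Replace some equivalent entries by one of them with the largest score, and give it their total weight.
\end{description}
Merging clearly preserves summaries.
If $f$ and $g$ are equivalent, then so are $(\sigma,f)$ and $(\sigma,g)$, because their placements at level $j$ are determined by $\sigma$ and the placements at level $j+1$.
Also, the score of $(\sigma,f)$ is that of $f$ plus a number that depends only on $\sigma$.
Hence Extend turns a summary of level $j$ into a summary of level $j+1$.

At level $J$, the interval $[0,N]$ meets at most three letters.
So at most $6^k$ tuples of placements can give a match.
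We combine each of them with each entry of the same types, and evaluate $\varphi$ on the resulting spans.
This takes polynomial time by Lemma~\ref{lem:slp}: the morphism $\mu$ is evaluated along an SLP, and a nonempty word $w$ is a proper power iff it occurs strictly inside $ww$.
The number of matches is the total weight of the successful combinations, and the best of them maximizes the objective.

Two things keep this algorithm from being polynomial.
We need to recognize enough equivalent entries to keep the lists short.
We must also avoid listing all steps, since a block can be exponentially long.

\subsection{Signatures}\label{sec:signatures}

Fix a level $j$.
For a span $x$, write $\val(H_x)=\lambda_x\ct{x}\rho_x$, where $\lambda_x$ and $\rho_x$ are the parts of the hull outside $x$.
If $x$ is long, its \emph{core} $C_x$ is $H_x$ without the first five and the last five letters, and we write
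\[
\ct{x}=\alpha_x\,\val(C_x)\,\beta_x .
\]
The core has at least $89$ letters and lies between inner boundaries of $x$.
If $x$ is short, we put $\alpha_x=\ct{x}$ and $\beta_x=\varepsilon$.

We call $\lambda_x,\rho_x,\alpha_x,\beta_x$ and their reversals the \emph{fringes} of $x$.
The fringes depend only on the frame, whereas the hull and the core depend only on the placement.
Every fringe has an occurrence in $T$ or $T^R$ with at most $100$ $j$-boundaries.
By Lemma~\ref{lem:consistent}, each of its occurrences has at most $108$.

Let $L=108(m+4)$.
For letters $a,b$ of level $j$ and a string $w$ of level $0$, the \emph{bridge} $\br(a,w,b)$ is the word $z$ such that
\[
|z|\leq L,\qquad \val(z)=w,\qquad azb \text{ occurs in } T_j .
\]
It is unique by Lemma~\ref{lem:unique}.
If there is no such word, the bridge is $\bot$.

Consider an equation $\ct{x}=\ct{y_1}\cdots\ct{y_t}$ about arbitrary spans of $T$, with $t\leq m+2$.
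Let $C_1,\dots,C_d$ be the cores of its long terms in order, reversed for reversed terms.
Singling them out, we write
\[
\lambda_x\ct{y_1}\cdots\ct{y_t}\rho_x=w_0\,\val(C_1)\,w_1\cdots\val(C_d)\,w_d .
\]
Each $w_i$ is a product of at most $t+2$ fringes.
Let $a_0$ and $b_d$ be the first and the last letter of the padded hull of $x$.
For $1\leq i\leq d$, let $b_{i-1}$ and $a_i$ be the first and the last letter of $C_i$.
Put $z_i=\br(a_i,w_i,b_i)$.
These bridges depend only on the frames.

\begin{lemma}\label{lem:equation}
The equation holds iff no $z_i$ is $\bot$ and $H_x=z_0C_1z_1\cdots C_dz_d$.
\end{lemma}
\begin{proof}
If the condition holds, apply $\val$ and cancel $\lambda_x$ and $\rho_x$.

Conversely, suppose that the equation holds.
It gives an occurrence of each $\ct{y_i}$ inside the span $x$.
Compare this with the occurrence that defines $y_i$, in $T$ or in $T^R$.
By Lemma~\ref{lem:consistent}, the cores appear in $H_x$ at the corresponding offsets.
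Thus $H_x=z'_0C_1z'_1\cdots C_dz'_d$, where $\val(z'_i)=w_i$ and $a_iz'_ib_i$ occurs in $T_j$.
Since $w_i$ is a product of at most $m+4$ fringes, we have $|z'_i|\leq L$.
Therefore $z'_i=z_i$.
\qed
\end{proof}

\begin{lemma}\label{lem:power}
Let $x$ be long, let $b$ and $a$ be the first and the last letter of $C=C_x$, and let $z=\br(a,\beta_x\alpha_x,b)$.
Then $\ct{x}$ is a proper power iff $z\neq\bot$ and $Cz$ is a proper power.
\end{lemma}
\begin{proof}
If $z\neq\bot$, then $\val(Cz)$ is a rotation of $\ct{x}$.
This gives one direction.

Suppose now that $\ct{x}=u^e$ with $e\geq2$, and parse $W=\ct{x}^{\Z}$.
By Lemma~\ref{lem:consistent}, $C$ appears in every copy of $\ct{x}$.
Hence $W_j=(Cz')^{\Z}$ for some $z'$ with $\val(z')=\beta_x\alpha_x$.
Each of $\alpha_x$ and $\beta_x$ has at most $6$ boundaries in $T$, hence at most $14$ in $W$, so $|z'|\leq28$.

The parsing of $W$ is invariant under the shift by $|u|$.
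So $Cz'$ is an $e$-th power, and $W_j$ has a period $\pi\leq(|C|+28)/2$.
As $|C|\geq89$, we have $|C|\geq\pi+29$.
Thus every substring of $W_j$ of length at most $30$ occurs in $C$.
In particular $az'b$ occurs in $T_j$, and $z=z'$.
\qed
\end{proof}

The \emph{signature} of $f\in F_j^k$ consists of the following data, where fixed spans are taken with their actual frames.
\begin{description}
\item[(S1)] The types of the variables.
\item[(S2)] The order of the offsets of any two endpoints, of variables or fixed spans, that lie in copies of the same letter of level $j$.
\item[(S3)] The values $\mu(\alpha_x)$ and $\mu(\beta_x)$ for each variable $x$.
\item[(S4)] For each short variable, whether its content is a proper power.
\item[(S5)] The bridges of Lemma~\ref{lem:equation} for all equations of $\varphi$, and those of Lemma~\ref{lem:power} for all long variables.
\end{description}

To count signatures we use a theorem of R\'onyai, Babai and Ganapathy.

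\begin{lemma}[\cite{RBG}]\label{lem:zero}
Let $P_1,\dots,P_r$ be polynomials of degree at most $D$ in $v$ unknowns over a field.
As $\xi$ ranges over all points, the set $\{i\mid P_i(\xi)=0\}$ takes at most $\binom{rD+v}{v}$ values.
\end{lemma}

\begin{lemma}\label{lem:signature}
Tuples with the same signature are equivalent.
A signature can be computed in polynomial time, and only $(n+m)^{O(k)}$ signatures occur at each level.
\end{lemma}
\begin{proof}
We check that the signature and the placements determine every atom.
For (Q1), the placements tell which letters of $T_j$ contain the two endpoints, and (S2) settles the case of a common letter.
For (Q2) we use Lemma~\ref{lem:equation}.
For (Q3) we use (S3) and, for a long variable, the core.
For (Q4) we use (S4) or Lemma~\ref{lem:power}.

A bridge is computed by trying all substrings of $T_j$ of length at most $L+2$ and using Lemma~\ref{lem:slp}.
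The other components are computed directly.

There are $n^{O(k)}$ possibilities for (S1).
There are $m^{O(k)}$ for (S2), because it is determined by the way $2k$ offsets are inserted among $O(m)$ fixed ones.
There are $m^{O(k)}$ for (S3) and (S4).

Now fix the types.
For each of the $O(m)$ bridges $\br(a,w,b)$ in (S5), this fixes $a$, $b$ and the expression of $w$ as a product of at most $m+2$ fringes.
So (S5) is determined by which of the equalities $w=\val(z)$ hold, where $z$ ranges over the substrings of $T_j$ of length at most $L$.
There are $(n+m)^{O(1)}$ such equalities.

Regard the letters of level $0$ as distinct nonzero digits in some base $B$, and let $\num(u)$ be the number written by $u$.
The map $\num$ is injective, and
\[
\num(uv)=\num(u)B^{|v|}+\num(v).
\]
For each of the $8k$ fringes $u$ of the variables, introduce two unknowns that stand for $\num(u)$ and $B^{|u|}$.
The fringes of fixed spans are constants.
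Each difference $\num(w)-\num(\val(z))$ is then a polynomial of degree at most $m+2$ in these $16k$ unknowns, and it vanishes iff $w=\val(z)$.
By Lemma~\ref{lem:zero}, (S5) takes $(n+m)^{O(k)}$ values.
\qed
\end{proof}

\subsection{Improved algorithm}

A block can be exponentially long only because of its stretches, and moving an endpoint along a stretch affects the signature only through linear equations and congruences.
This allows us to handle the steps in groups.
The details are in Appendix~A.

\begin{lemma}\label{lem:group}
Let $f\in F_j^k$ with $j<J$.
The tuples of steps $\sigma$ compatible with $f$ can be partitioned into $(n+m)^{O(k)}$ groups, on each of which the signature of $(\sigma,f)$ is constant.
The sizes of all groups, and a member of largest score in each, can be computed in $(n+m)^{O(k)}$ time.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $s$ be given by an SLP of size $n$, and let $\varphi$ be a query of size $m$ with $k\geq1$ variables.
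In $(n+m)^{O(k)}$ time we can compute the number of matches, a match that maximizes a given objective, and the $i$-th match in the lexicographic order of endpoints for a given $i$, if these matches exist.
\end{theorem}
\begin{proof}
Compute the parsing by Lemma~\ref{lem:parse}, and start from the summary of level $0$.
To pass to the next level, apply Lemma~\ref{lem:group} to each entry $f$.
For every group, list its best member $(\sigma,f)$, with the weight of $f$ multiplied by the size of the group.
Then merge all entries with equal signatures.

By Lemma~\ref{lem:signature}, this has the effect of Extend followed by valid merges, and it leaves $(n+m)^{O(k)}$ entries.
Weights and scores have polynomially many bits.
After $J=O(n)$ rounds we obtain the count and an optimal match as in Section~\ref{sec:basic}.

To find the $i$-th match, determine its endpoints one by one by binary search.
This needs $O(k\log N)$ counts, each for $\varphi$ with $O(k)$ additional atoms (Q1).
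\qed
\end{proof}

\begin{corollary}
Let $P$ be a pattern of length $m$ made of letters and of $k\geq1$ variables, possibly reversed.
The pairs of a position and a substitution under which $P$ occurs at that position of $s$ can be counted in $(n+m)^{O(k)}$ time.
\end{corollary}
\begin{proof}
Use one span $x$ for the occurrence, one span $y_i$ for each variable, and the equation given by $P$.
By renaming, assume that the first occurrence of each variable in $P$ is not reversed.
Add a span from the start of $x$ to the start of $y_i$, and require it to spell the part of $P$ before that first occurrence.
Each pair now corresponds to exactly one match of a query with $2k+1$ variables and size $O(km)$.
\qed
\end{proof}

\section{Regularities that are hard to find}

A \emph{$t$-block sentence} consists of $t$ alternating blocks of quantifiers over spans of $s$, the first one existential, followed by a query.
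Its only constants are letters and the endpoints $0$ and $N$.
For a fixed sentence, we consider the problem of deciding it on the string represented by a given SLP.
As usual, $\Sigma^p_0=\mathrm{P}$ and $\Sigma^p_1=\mathrm{NP}$.

\begin{theorem}\label{thm:hierarchy}
For $t\geq0$, every $(t+1)$-block sentence can be decided in $\Sigma^p_t$.
For $t\geq1$, some $(t+1)$-block sentence is $\Sigma^p_t$-complete.
\end{theorem}
\begin{proof}
The first $t$ blocks quantify over $O(n)$ bits.
Once their spans are fixed, Theorem~\ref{thm:main} decides the last block in polynomial time.
This gives the upper bound.

For hardness, take a quantified Boolean formula with $t$ alternating blocks, the first one existential.
Let its matrix be $\psi$ if $t$ is even and $\neg\psi$ if $t$ is odd, where $\psi$ is a disjunction of conjunctions of three literals.
Deciding such formulas is $\Sigma^p_t$-complete~\cite{Wrathall}.
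Number the Boolean variables $1,2,\dots$, and let $c_i=\mathtt{c}\mathtt{b}^i\mathtt{c}$.

For the $l$-th block, start with the one-letter word $Z=\mathtt{a}_l$.
For each variable $i$ of the block in turn, put $Z_i=Z$ and replace $Z$ by $Z_ic_iZ_i$.
Call the result $Z^{(l)}$.
Its letters $\mathtt{a}_l$ correspond bijectively to the assignments of the block: variable $i$ is true iff the letter lies to the right of $c_i$ in its copy of $Z_ic_iZ_i$.
Encode the positive literal of $i$ by $c_iZ_i$ and the negative one by $Z_ic_i$.
The word $c_i$ occurs only at the centers of these copies.
So an assignment satisfies a literal iff its letter is covered by an occurrence of the code of that literal.

Let $s$ be $Z^{(1)}\cdots Z^{(t)}\#$, followed by $u_1\%u_2\%u_3\#$ for each conjunction of $\psi$, where $u_1,u_2,u_3$ are the codes of its literals.
An SLP for $s$ can be built in polynomial time.
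Let $G_l(x)$ be the query saying that $x$ starts at $0$, contains no $\#$ and ends with $\mathtt{a}_l$.
Such a span selects an assignment of the $l$-th block.

Let $\theta(x_1,\dots,x_t)$ say that there are spans $y,y_1,y_2,y_3$ with
\[
\ct{y}=\#\ct{y_1}\%\ct{y_2}\%\ct{y_3}\#,
\]
such that each of $y_1,y_2,y_3$ avoids $\#$ and $\%$ and covers the last letter of some $x_l$.
Then $\theta$ holds iff the selected assignments satisfy $\psi$.
Quantify $x_1,\dots,x_t$ as in the Boolean formula, restricting $x_l$ by $G_l$, and end with $\theta$ for even $t$ and with $\neg\theta$ for odd $t$.
In prenex form this is a $(t+1)$-block sentence that depends only on $t$.
\qed
\end{proof}

For $t=1$, the spans that satisfy $G_1\wedge\theta$ correspond to the satisfying assignments of $\psi$.
So counting becomes \#P-hard if some variables of a query are projected away.

Nor can we add comparisons of length.
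The following proposition uses a known encoding of subset sums in SLPs~\cite{Lifshits,Lohrey06}.

\begin{proposition}\label{prop:length}
If atoms $|\ct{x}|=|\ct{y}|$ are allowed, then some $1$-block sentence is NP-hard.
\end{proposition}
\begin{proof}
Let $w_1,\dots,w_v$ and a target $\tau$ be an instance of Subset Sum.
Choose $B>\tau+\sum_iw_i$ and $\ell=2^{v+2}B$.
Let $u\in\{\mathtt a,\mathtt b\}^\ell$ have $\mathtt b$ exactly at the subset sums of the numbers $2^iB+w_i$.
Let $u'\in\{\mathtt c,\mathtt b\}^\ell$ have $\mathtt b$ exactly at $\tau$ plus the subset sums of the numbers $2^iB$.
In both sequences every number exceeds the sum of the earlier ones, so repeated doubling with padding gives SLPs of polynomial size.

The instance is solvable iff $u$ and $u'$ agree at some position, that is, iff $s=uu'$ has two equal letters at distance $N/2$.
The new atom lets us say this existentially.
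\qed
\end{proof}

The same string has a palindrome with nonempty arms and a gap of length $g=\ell-1$ iff the instance is solvable.
Thus the factor $g$ in the bound of~\cite{I13} cannot be replaced by a polynomial in $n$ and $\log g$, unless $\mathrm{P}=\mathrm{NP}$.

Finally, let $s$ list the vertices of a graph as distinct letters.
A query of polynomial size can say that $k$ one-letter spans are pairwise adjacent vertices.
Under the Exponential Time Hypothesis, $k$-Clique on $v$ vertices has no $f(k)v^{o(k)}$-time algorithm~\cite{Chen}.
So the bound of Theorem~\ref{thm:main} cannot be improved to $f(k)(n+m)^{o(k)}$.

\section{Discussions}\label{sec:discussions}

Since queries may be long, Theorem~\ref{thm:main} also counts \emph{distinct} substrings.
Let $\ell(p)$ be the length of the longest common prefix of the suffix at $p$ and its lexicographic predecessor among the suffixes of $s$.
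Every nonempty substring has exactly one occurrence $(p,q)$ with $q>p+\ell(p)$, namely the one with the smallest suffix.
The function $p+\ell(p)$ is nondecreasing, and it changes only at suffixes that begin a run of the Burrows--Wheeler transform.
There are $O(n\log^2N)$ such runs~\cite{KK20}.
Suffix array and inverse suffix array values of $s$ are computable in polynomial time~\cite{KK23}, so binary search finds all the changes.
Hence the condition $q>p+\ell(p)$ is a query of polynomial size made of atoms (Q1).
Adding it to the queries for squares or palindromes gives the number of distinct ones in polynomial time.

Every core spanner is a projection of string equalities applied to a regular spanner~\cite{Fagin}.
A regular spanner can in turn be expressed by the order of the endpoints and by regular constraints on the segments between them.
So for every fixed core spanner, Theorem~\ref{thm:main} decides in polynomial time whether it has an answer on a compressed document.
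Binary search on the output endpoints lists the answers with polynomial delay and without repetition.

We have not optimized the constant in the exponent, and for runs or palindromes the dedicated algorithms are much faster.
It remains open which fixed queries can be answered in time nearly linear in $n$.
Covers are defined with an alternation of quantifiers and are nevertheless tractable~\cite{Lifshits}, so it is also natural to ask which restricted alternations escape Theorem~\ref{thm:hierarchy}.

\section*{Appendix A: Details of grouping the steps}

A \emph{pumped word} is an expression
\[
U(\xi)=u_0\,P_1^{2+c_1\xi_{i_1}}\,u_1\cdots P_r^{2+c_r\xi_{i_r}}\,u_r ,
\qquad \xi\in\N^d,
\]
where each $P_h$ has two letters, each $c_h$ is a positive integer, and the $u_h$ are given in compact form.

\begin{lemma}\label{lem:pump}
Given a pumped word $U$ and a word $Z$ in compact form, we can compute in polynomial time a set of linear equations in $\xi$ with the following properties.
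The coefficients of the unknowns are integers of absolute value $O(\sum_hc_h)$.
The subset of equations satisfied by $\xi$ determines whether $U(\xi)=Z$ and whether $U(\xi)$ is a proper power.
\end{lemma}
\begin{proof}
We may assume $r\geq1$.
Every displayed power lies inside a stretch.
So the skeleton of $U(\xi)$ does not depend on $\xi$, and the length of each stretch is an affine function of $\xi$.
If $Z$ has a different skeleton, then $U(\xi)\neq Z$ for all $\xi$.
Otherwise we take the equations saying that corresponding stretches have equal lengths.

For the second question, consider $U(\xi)^{\Z}$.
If it has period $2$ for one $\xi$, then it does for all $\xi$, and $U(\xi)$ is always a proper power because $|U(\xi)|\geq4$.
Otherwise its stretches are finite, their lengths are affine in $\xi$, and its skeleton is a fixed periodic word.
The shifts that preserve $U(\xi)^{\Z}$ correspond to the shifts that preserve this skeleton and map every stretch to one of equal length.
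They decide whether $U(\xi)$ is a proper power.
So it suffices to add, for every two stretches in one period, the equation saying that their lengths are equal.
\qed
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $\mathcal{E}$ be a set of linear equations with integer data in $d\leq4k$ unknowns.
Suppose that it has $(n+m)^{O(1)}$ bits in total, and that the coefficients of the unknowns have absolute value $m^{O(1)}$.
Let $\mathcal{E}_0\subseteq\mathcal{E}$ be such that all its solutions in $\N^d$ lie in $[0,N]^d$.
Group these solutions by the subset of $\mathcal{E}$ that they satisfy.
In $(n+m)^{O(k)}$ time we can compute the size of every group, and a member that maximizes a given linear function with $(n+m)^{O(1)}$ bits.
\end{lemma}
\begin{proof}
Call $\mathcal{G}\subseteq\mathcal{E}$ \emph{closed} if it contains $\mathcal{E}_0$, has a real solution, and contains every equation of $\mathcal{E}$ that holds on all its real solutions.
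The subset satisfied by a solution of $\mathcal{E}_0$ is closed.
A closed set is equivalent to at most $d$ of its equations, so all closed sets can be listed within the time bound.

Write such a system of at most $d$ equations as $A\xi=b$.
We count its solutions in $\N^d$ by the usual dynamic programming over binary digits.
Choosing the lowest bits $\eta\in\{0,1\}^d$ of $\xi$ replaces $b$ by $(b-A\eta)/2$, which must be integral.
After $\lceil\log_2(N+1)\rceil$ choices the right side must be zero.
After $i$ choices, each coordinate of the right side is within $m^{O(1)}$ of that of $b/2^i$.
So there are $m^{O(k)}$ states at each depth.

The count for $\mathcal{G}$ is the total size of the groups of all closed sets that contain $\mathcal{G}$.
Processing the closed sets from larger to smaller, we obtain the size of each group by subtraction.

For the maximum, refine the groups by recording $<$, $=$ or $>$ for every equation.
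An arrangement of $|\mathcal{E}|$ hyperplanes in dimension $d$ has $(|\mathcal{E}|+2)^{O(d)}$ cells.
Integer programs with $d$ unknowns can be solved in $d^{O(d)}$ times polynomial time~\cite{Kannan}.
So we can generate, one equation at a time, all cells that contain a solution of $\mathcal{E}_0$ in $\N^d$, and optimize over each.
\qed
\end{proof}

We now prove Lemma~\ref{lem:group}.

\begin{proof}
Try each of the $n^{O(k)}$ tuples of types at level $j+1$, and fix one placement for each variable.
Every endpoint of a variable now belongs to a known block, and it remains to choose its index in that block.
We classify these choices by a \emph{shape}, and then by linear equations.

\paragraph{Shapes.}
Consider each distinct block as a word of level $j$.
Its \emph{pins} are the first and last indices of its stretches, the indices outside all stretches, and the indices of the endpoints of fixed spans that lie in a copy of this block.
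There are $(n+m)^{O(1)}$ pins.
Two consecutive pins are adjacent or belong to the same stretch.

Put $D=2|M|+100$.
For a stretch with period $ab$, let $g=\mu(\val(ab))$, and choose $1\leq\omega\leq|M|$ with $g^{|M|+\omega}=g^{|M|}$.

A shape first specifies, for each block, the order of its pins and of the indices chosen in it, including ties.
At most $4k$ pairs of consecutive distinct indices are then not both pins, and each such pair lies in one stretch.
For each of these pairs, the shape either specifies a distance smaller than $D$, or declares the distance \emph{free} and specifies a number $\delta$ with $D\leq\delta<D+2\omega$.
A free distance equals $\delta+2\omega\xi_i$ for a new unknown $\xi_i\in\N$.
Let $\mathcal{E}_0$ say that the distances between consecutive pins add up correctly.

There are $(n+m)^{O(k)}$ shapes.
Every choice of indices corresponds to exactly one shape and one solution $\xi$ of its system $\mathcal{E}_0$.
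Fix a shape that has a solution.

\paragraph{What does not depend on $\xi$.}
An index that varies with $\xi$ has a free distance on each side of it before the next pin.
So it stays at least $D$ letters away from both ends of its stretch.
It also moves only by even amounts.
Hence the $D$ letters on each side of every chosen index are independent of $\xi$.
A hull of level $j$ whose length varies contains a free distance, so its span is long for all $\xi$.
Therefore either all solutions of the shape give tuples of steps compatible with $f$, or none does.
We test one solution, and discard the shape in the second case.

Use the offsets of $f$ inside the chosen letters.
Up to reversal, each fringe of level $j+1$ is the content of a span that meets $O(1)$ blocks, and whose ends are endpoints or $(j+1)$-boundaries.
By the same reasoning, the frame of this span at level $j$ is independent of $\xi$.
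If the span is long at level $j$, then its core is a pumped word of polynomial size.
Indeed, each free distance in it contributes one power $(ab)^{2+\omega\xi_i}$, and the remaining letters are fixed.

The components (S1) and (S2) of the signature of $(\sigma,f)$ are determined by the shape and $f$.
So is (S3), because every free distance contains $(ab)^{|M|}$, and inserting $(ab)^\omega$ there does not change the value of $\mu$.

\paragraph{Linear equations.}
The component (S5) is determined by polynomially many equalities $\val(z)=w$.
Here $z$ is a substring of $T_{j+1}$ of length at most $L$, and $w$ is a product of at most $m+2$ fringes of level $j+1$.
Regard $\val(z)$ as the content of one of its occurrences as a substring of $T_{j+1}$, and apply Lemma~\ref{lem:equation} \emph{at level $j$}.
The bridges given by that lemma depend only on frames of level $j$, so they are independent of $\xi$.
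If one of them is $\bot$, the equality never holds.
Otherwise it is equivalent to the equality of a pumped word and a fixed word, both of polynomial size in compact form.

For (S4), let $x$ be short at level $j+1$.
If it is short at level $j$, its content is determined by $f$.
Otherwise Lemma~\ref{lem:power} at level $j$ either shows that $\ct{x}$ is never a proper power, or reduces the question to the same one for the pumped word $C_xz$.

Apply Lemma~\ref{lem:pump} to all these pumped words.
In each of them $\sum_hc_h=m^{O(1)}$.
Let $\mathcal{E}$ consist of $\mathcal{E}_0$ and the resulting equations.
The signature of $(\sigma,f)$ depends only on the subset of $\mathcal{E}$ satisfied by $\xi$, and the score is an affine function of $\xi$.
Lemma~\ref{lem:lattice} now gives the groups, their sizes and their best members.
\qed
\end{proof}

\section*{Appendix B: Proof of Lemma~\ref{lem:parse}}

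\begin{proof}
Suppose that the three gaps of a word $abcd$ have the same label.
A label has at most two elements, so two of the words $ab$, $bc$, $cd$ are equal.
If two consecutive ones are equal, then the label consists of squares of letters, and $a=b=c=d$.
So $ab=cd$ in every case.
Thus three or more consecutive gaps with the same label lie inside a stretch.

Let $N_j$ be the number of $j$-boundaries among $N+1$ consecutive positions of $T$.
Exactly one of any $N_j$ consecutive letters of $T_j$ contains $\$$.
If $N_j\geq3$, then $T_j$ does not have period $2$, so its labels are not all equal.
A gap with the smallest label that is next to a different label is then kept.
Hence $1\leq N_{j+1}\leq2N_j/3$, which gives $J$.

Inside a block, a strict decrease of the labels is never followed by a strict increase, since a gap between the two would be kept.
So each label occupies at most two intervals of gaps in the block.
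By the first paragraph, the length of the skeleton of the block is at most a constant times the number of distinct labels in $T_j$.

We maintain a grammar for one period of $T_j$ with at most $n+1$ nonterminals.
Each right side has at most two nonterminals and $O(j+1)$ letters.
Such a grammar shows that $T_j$ has $n^{O(1)}$ labels, and we order them arbitrarily.

Call a gap in the word of a nonterminal $X$ \emph{sure} if it has two letters of that word on each side and is kept.
At level $j+1$, we let $X$ derive the blocks between its first and last sure gaps, and we omit $X$ if there are no such blocks.
Processing the nonterminals bottom-up, we record the first three and the last three letters of each.
We also record, in compact form, the prefix before its first sure gap and the suffix after its last one, or its whole word if it has no sure gap.
Apart from at most two letters, each of these prefixes, suffixes and whole words lies in one block, so its compact form has polynomial size.

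A sure gap of a child of $X$ is sure in $X$.
Any other sure gap of $X$ lies between two symbols of its right side, or is the first or last gap in the word of a child.
So we can assemble the new right side of $X$ from the recorded words, and it has only $O(1)$ more letters than before.
Equal blocks are recognized by comparing compact forms.
For the start symbol, we also append the $O(1)$ blocks formed where the recorded suffix of one period meets the recorded prefix of the next; if it has no sure gap, we parse its whole word cyclically.
Each of the $J=O(n)$ rounds takes polynomial time.
\qed
\end{proof}

\end{document}
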